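\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Gap probability in the spectrum of random matrices
and a maximum principle for Toeplitz determinants on an arc}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} We give a short elementary proof of the large
gap asymptotics of the sine-kernel determinant, including Dyson's
constant. The logarithmic derivative of the Toeplitz determinant on an
arc satisfies a second order differential equation. We show that a
monotonicity property of the solution allows one to estimate it,
uniformly in the arc and in the size of the matrix, by the second
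derivative test alone. The result is an explicit $O(s^{-2})$ bound for
the remainder, valid for every gap length $2s>0$.

\section{Introduction}

Consider the Gaussian Unitary Ensemble in the bulk scaling limit. The
probability that an interval of length $2s$ contains no eigenvalues is
\[
\De(s)=\det[I-K],
\]
where $K$ acts on $L^2(0,2s)$ with the kernel $\sin(x-y)/(\pi(x-y))$.
We are concerned with the formula
\begin{equation}\label{exp}
\ln\De(s)=-\frac{s^2}{2}-\frac14\ln s+c_0+O\left(\frac1s\right),
\qquad s\to\infty,
\end{equation}
in which $c_0=\frac1{12}\ln2+3\zeta'(-1)$ and $\zeta$ is Riemann's zeta
function.

The two growing terms were predicted by des Cloizeaux and Mehta
\cite{CM}. Dyson \cite{Dyson} found $c_0$ by a formal passage to the
limit in Widom's asymptotics \cite{Warc} for Toeplitz determinants on a
fixed arc. Widom \cite{W} proved the leading term, and Deift, Its, and
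Zhou \cite{DIZ} proved the expansion apart from the value of the
constant. That value was established independently by Krasovsky
\cite[Theorem 1]{K}, through a Riemann--Hilbert analysis of polynomials
orthogonal on an arc combined with \cite{Warc}, and by Ehrhardt
\cite{E}, through operator theory. Deift, Its, Krasovsky, and Zhou
\cite{DIKZ} then gave a Riemann--Hilbert proof independent of Widom's
theorem. Recently Liu and Zhang \cite{LZ} and Xu \cite{Xu} extended
(\ref{exp}) to the Sine$_\beta$ process for all $\beta>0$ by means of
Ward identities. The argument of \cite{Xu} is the most elementary
earlier one that we know. It rests on uniform second and fourth moment
bounds for several linear statistics of the $n$-particle gas.

Here we prove (\ref{exp}) with no asymptotics of polynomials or
operators and no fluctuation bounds. The proof also gives more:

\begin{theorem}
For every $s>0$,
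\[
-\frac1{2s^2}\le\ln\De(s)+\frac{s^2}{2}+\frac14\ln s-c_0
\le\frac{500}{s^2}.
\]
In particular, (\ref{exp}) holds.
\end{theorem}

Following Dyson, we obtain $\De(s)$ as a limit of the Toeplitz
determinants
\begin{equation}\label{D}
D_n(\al)=\det\left(\frac1{2\pi}\int_\al^{2\pi-\al}
e^{-i(j-k)\theta}d\theta\right)_{j,k=0}^{n-1},\qquad 0<\al<\pi.
\end{equation}
As in \cite{K}, we estimate the logarithmic derivative of $D_n(\al)$
uniformly in $\al$. As in \cite{DIKZ}, we integrate it from $\al=\pi$,
where the constant can be computed directly. The estimate is the
difficult step of those papers, and we prove it in the following form:

\begin{theorem}
Let $n\ge10$, $0<\al<\pi$, and $\rho=n\sin(\al/2)$. Then
\begin{equation}\label{der}
\frac{d}{d\al}\ln D_n(\al)=-\frac{n^2}{2}\tan\frac\al2
-\frac12\left(\frac14+r\right)\cot\frac\al2,
\qquad -\frac1{\rho^2}\le r\le\frac{1000}{\rho^2}.
\end{equation}
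\end{theorem}

The left-hand side of (\ref{der}) satisfies a differential equation of
Painlev\'e VI type found by Tracy and Widom \cite{TW} (see also
\cite[(1.2)]{HV}). Such equations are commonly used to generate
expansions whose form is assumed in advance. We observe that this one
obeys a maximum principle once a certain sign is known, and that the
sign follows from a convexity argument (Lemma \ref{mono}). Theorem 2 is
then obtained by comparing the solution with two cubic polynomials.
Comparison with barriers is a classical method \cite{PW}, but we have
not seen it applied to this problem.

\medskip\noindent
{\bf Remark.} We derive the differential equation below, since the
signs are needed together with it. Apart from calculus and linear
algebra, we quote only classical formulas: those of Christoffel--Darboux
and Heine, the Hilbert determinant, the asymptotics of $\prod k!$, and
Fredholm's series. The numerical constants are not optimized.

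\medskip
Theorem 2 is proved in Section 2, and Theorem 1 is deduced from it in
Section 3.

\section{Estimates for the determinant on an arc}

Fix $n\ge10$ and denote $d/d\al$ by a dot. As a Gram determinant,
$D_n(\al)$ is positive. Set
\begin{equation}\label{RYS}
R=-\frac{\dot D_n}{D_n},\qquad Y=\dot R\sin^2\al,\qquad S=R+Y\cot\al,
\end{equation}
so that $\dot S=\dot Y\cot\al$.

We begin with the ends of the interval $0<\al<\pi$. By (\ref{D}),
$D_n$ is an entire function of $\al$ and
$D_n=1-n\al/\pi+O(\al^2)$. Hence
\begin{equation}\label{at0}
R\to n/\pi,\qquad Y\to0\qquad\mbox{as }\al\to0.
\end{equation}
Heine's formula expresses $(2\pi)^n n!\,D_n$ as the integral of
$\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2$ over $[\al,2\pi-\al]^n$.
With $\beta=\pi-\al$ and $\theta_j=\al+2\beta t_j$, it reads
\begin{equation}\label{heine}
D_n(\al)=\frac{(2\beta)^{n^2}}{(2\pi)^n}H_n(\beta),\qquad
H_n(\beta)=\frac1{n!}\int_{[0,1]^n}\prod_{j<k}
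\frac{\sin^2\beta(t_j-t_k)}{\beta^2}\,dt.
\end{equation}
The function $H_n$ is even and entire, and $H_n(0)>0$. So for fixed $n$
we have $R=n^2/\beta+O(\beta)$ and $\dot R=n^2/\beta^2+O(1)$, and
therefore
\begin{equation}\label{atpi}
R-\frac{n^2}{2}\tan\frac\al2\to0,\qquad Y\to n^2
\qquad\mbox{as }\al\to\pi.
\end{equation}

The identity in the next lemma, when squared, is the equation of Tracy
and Widom.

\begin{lemma}\label{ode}
For $0<\al<\pi$ we have $0<Y<n^2$ and
\begin{equation}\label{eq}
S=\sqrt{Y(n^2-Y)+\frac{\dot Y^2}{4Y}}.
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Let $\phi_k(z)=\chi_kz^k+\cdots$, $\chi_k>0$, be the orthonormal
polynomials for
\[
\langle P,Q\rangle=\frac1{2\pi}\int_\al^{2\pi-\al}
P(e^{i\theta})\overline{Q(e^{i\theta})}\,d\theta.
\]
Their coefficients are smooth in $\al$, and real by the symmetry of the
arc. Write $\phi=\phi_n$, $\phi^*(z)=z^n\phi(1/z)$, and
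$\Phi=\phi/\chi_n$. The kernel
$K_n(z,w)=\sum_{k<n}\phi_k(z)\overline{\phi_k(w)}$ satisfies
$\langle P,K_n(\cdot,z)\rangle=P(z)$ for $\deg P<n$, and the
Christoffel--Darboux formula \cite[Section 11.4]{Sz}
\begin{equation}\label{CD}
(1-z\bar w)K_n(z,w)=\phi^*(z)\overline{\phi^*(w)}
-\phi(z)\overline{\phi(w)}.
\end{equation}
Let $\xi=e^{i\al}$. We shall express $Y$, $\dot Y$, and $S$ through the
two numbers
\[
a=\Phi(0),\qquad \om=\xi^{-n}\phi(\xi)^2/\pi.
\]
Since $\phi^*(0)=\chi_n$ and $\phi^*(\xi)=\xi^n\overline{\phi(\xi)}$,
formula (\ref{CD}) gives $\chi_n^2(1-a^2)=K_n(0,0)>0$, so that $|a|<1$,
and also
\begin{gather}
\Phi(\xi)K_n(0,\xi)=\pi(\om-a|\om|),\qquad
K_n(\xi,\bar\xi)=\pi\xi^{n-1}\frac{\im\om}{\sin\al},\label{K1}\\
K_n(\xi,\xi)=2\re\big(\xi\phi'(\xi)\overline{\phi(\xi)}\big)
-\pi n|\om|.\label{K2}
\end{gather}
(For (\ref{K2}), differentiate (\ref{CD}) in $z$ at $z=w=\xi$.)

First we relate $R$ to the kernel; cf.\ \cite[Section 3]{K} and
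\cite[Section 6]{DIZ}. Let $e_\theta$ be the column
$(e^{-ij\theta})_{j=0}^{n-1}$, and let
$T=\frac1{2\pi}\int_u^v e_\theta e_\theta^\dagger\,d\theta$. A rotation
of the arc conjugates $T$ by a diagonal unitary matrix, so
$\det T=D_n(\pi-(v-u)/2)$. Apply $\partial_u$ and
$\partial_v\partial_u$ to the logarithm of this identity at $u=\al$,
$v=2\pi-\al$. We get $R=e_u^\dagger T^{-1}e_u/\pi$ and
$\dot R=|e_u^\dagger T^{-1}e_v|^2/\pi^2$. Here $T$ is the Gram matrix of
the monomials, so
$e_\theta^\dagger T^{-1}e_\eta=K_n(e^{i\theta},e^{i\eta})$. Thus
\begin{equation}\label{RK}
R=\frac1\pi K_n(\xi,\xi),\qquad
\dot R=\frac1{\pi^2}|K_n(\xi,\bar\xi)|^2.
\end{equation}

Next, let $P$ be a fixed polynomial of degree less than $n$, so that
$\langle\Phi,P\rangle=\langle\Phi,zP'\rangle=0$ for all $\al$.
Differentiation in $\al$ and integration by parts in $\theta$ give,
respectively,
\begin{align*}
\langle\dot\Phi,P\rangle&=\frac1{2\pi}\big[\Phi(\xi)\overline{P(\xi)}
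+\Phi(\bar\xi)\overline{P(\bar\xi)}\,\big],\\
\langle z\Phi'-n\Phi,P\rangle&=\frac i{2\pi}
\big[\Phi(\xi)\overline{P(\xi)}
-\Phi(\bar\xi)\overline{P(\bar\xi)}\,\big].
\end{align*}
(The second is a ladder relation, cf.\ \cite{IW}.) Both $\dot\Phi$ and
$z\Phi'-n\Phi$ have degree less than $n$. Taking $P=K_n(\cdot,0)$ in
these two identities and using (\ref{K1}), we find
\begin{equation}\label{a}
\dot a=\re\om-a|\om|,\qquad na=\im\om.
\end{equation}
Taking $P=K_n(\cdot,\xi)$ in the second one and multiplying by
$\chi_n\overline{\phi(\xi)}$, we find
\[
\xi\phi'(\xi)\overline{\phi(\xi)}=\pi n|\om|+\frac i2
\left[|\om|K_n(\xi,\xi)-\frac{\pi na}{\sin\al}\,\bar\xi\,\bar\om\right].
\]
So (\ref{K2}) becomes
$K_n(\xi,\xi)/\pi=n|\om|-na\re\om-n^2a^2\cot\al$. Together with
(\ref{K1}), (\ref{RK}), and (\ref{a}), this shows that
\[
Y=n^2a^2<n^2,\qquad S=n(|\om|-a\re\om)\ge0,
\]
and hence that
\[
S^2-n^2\dot a^2=n^2(1-a^2)(\im\om)^2=Y(n^2-Y).
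\]
This is (\ref{eq}), provided that $Y\ne0$.

Suppose that $Y=0$. Then $K_n(\bar\xi,\xi)=0$ by (\ref{RK}), so
$K_n(z,\xi)=(z-\bar\xi)Q(z)$ with $Q\not\equiv0$ and $\deg Q\le n-2$.
The reproducing property gives
\[
0=\langle(z-\xi)Q,(z-\bar\xi)Q\rangle
=\frac\xi\pi\int_\al^{2\pi-\al}(\cos\al-\cos\theta)
|Q(e^{i\theta})|^2d\theta.
\]
This is impossible, because $\cos\theta<\cos\al$ inside the arc. $\Box$

\medskip
Equation (\ref{eq}) does not tell us the sign of $\dot Y$, the term
which carries the second derivative of $R$. The maximum principle
depends on this sign.

\begin{lemma}\label{mono}
For $0<\al<\pi$ we have $\dot Y\ge0$.
\end{lemma}

\noindent{\it Proof.}
Otherwise let $(\al_1,\al_2)$ be a maximal interval on which
$\dot Y<0$. Since $0<Y<n^2$, the limits (\ref{at0}) and (\ref{atpi})
exclude $\al_1=0$ and $\al_2=\pi$. So $\dot Y=0$ at both ends. Use $Y$
as the variable on this interval. Both $Y$ and $dS/dY=\cot\al$ decrease
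with $\al$, so $S$ is a convex function of $Y$. Hence
$S-\sqrt{Y(n^2-Y)}$ is convex as well. By (\ref{eq}), it vanishes at
the two ends and is positive between them, a contradiction. $\Box$

\medskip
\noindent{\it Proof of Theorem 2.}
Let $x=\cot(\al/2)\in(0,\infty)$, so that $\rho^2=n^2/(1+x^2)$. From now
on a prime denotes $d/dx$. Define $g$, $f$, and $b$ by
\[
R=\frac{n^2}{2x}+\frac{g(x)}2,\qquad f=\frac gx,\qquad
b=g'+\frac{xg''}{2}.
\]
Then $r=f-1/4$ in (\ref{der}). By (\ref{atpi}) and (\ref{at0}),
\begin{equation}\label{ends}
g(0+)=0,\qquad g(\infty)=2n/\pi.
\end{equation}
We substitute $\dot x=-(1+x^2)/2$, $\sin\al=2x/(1+x^2)$, and
$\cot\al=(x^2-1)/(2x)$ into (\ref{RYS}), and obtain
\begin{equation}\label{Y}
Y=\frac{n^2-x^2g'}{1+x^2},
\end{equation}
\[
n^2-Y=x^2(Y+g'),\qquad S=\frac x2(2Y+f+g'),\qquad \dot Y=x(Y+b).
\]
The two lemmas therefore state that
\begin{gather}
4Yf+(f+g')^2=\frac{(Y+b)^2}{Y},\label{main}\\
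Y>0,\qquad 2Y+f+g'\ge0,\qquad Y+b\ge0.\label{signs}
\end{gather}
We shall compare $g$ with the cubics
\[
g_\lambda(x)=x\left(\frac14+\frac\lambda{\rho^2}\right)
=\frac x4+\frac{\lambda(x+x^3)}{n^2}.
\]
At a local maximum of $g-g_\lambda$ we have
\begin{equation}\label{touch}
g'=\frac14+\lambda\frac{1+3x^2}{n^2},\qquad
b\le\frac14+\lambda\frac{1+6x^2}{n^2}.
\end{equation}
At a local minimum the same holds with the inequality reversed.

\medskip\noindent
1) {\it A rough bound: $0\le g\le n$.}
By (\ref{ends}), it suffices to check the lower bound at local minima
of $g$ and the upper bound at local maxima. At all these points $g'=0$
and $Y=\rho^2$. Then $f(4Y+f)\ge0$ by (\ref{main}) and $4Y+f>0$ by
(\ref{signs}), so $f\ge0$. At a local maximum we also have $b\le0$, so
$0\le Y+b\le Y$. Now (\ref{main}) gives $f^2\le Y=\rho^2$, and
$g\le x\rho<n$.

\medskip\noindent
2) {\it The lower bound: $g\ge g_{-1}$.}
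The difference $g-g_{-1}$ tends to $0$ as $x\to0$ and to $+\infty$ as
$x\to\infty$. If the bound fails, the difference attains a negative
minimum. At that point $0\le f<1/4-\rho^{-2}$, so $\rho^{-2}<1/4$. Then
(\ref{touch}) and (\ref{Y}) give
\[
-\frac12<g'<\frac14,\qquad |f+g'|<\frac12,\qquad b>-\frac54,\qquad
Y>\rho^2-\frac14.
\]
By (\ref{main}),
\[
Y(4f-1)=2b+\frac{b^2}{Y}-(f+g')^2>-3.
\]
But $Y(4f-1)<-4Y\rho^{-2}<-4+\rho^{-2}<-3$, a contradiction.

\medskip\noindent
3) {\it The upper bound: $g\le g_{1000}$.}
The difference $g-g_{1000}$ tends to $0$ as $x\to0$ and to $-\infty$ as
$x\to\infty$. If the bound fails, the difference attains a positive
maximum. At that point $f>1/4+\ep$, where
$\ep=1000\rho^{-2}=1000(1+x^2)/n^2$. Step 1 gives $\ep x<n$, and hence
$x<n/10$. As $n\ge10$, it follows that $\rho^{-2}<1/50$ and $\ep<20$.
By (\ref{touch}),
\[
x^2g'\le x^2\left(\frac14+3\ep\right)<\frac{x^2}4+3nx<\frac{n^2}2,
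\]
so $Y>\rho^2/2$ by (\ref{Y}). Using (\ref{touch}) again, we get
\[
\frac bY\le\frac{2}{\rho^2}\left(\frac14+6\ep\right)
<\frac{\ep}{2000}+\frac{12\ep}{50}<\frac\ep4.
\]
Since $1+b/Y\ge0$ by (\ref{signs}), equation (\ref{main}) yields
\[
1+4\ep<4f\le\left(1+\frac bY\right)^2\le\left(1+\frac\ep4\right)^2.
\]
This forces $\ep>56$, a contradiction.

Steps 2 and 3 are the two inequalities in (\ref{der}). $\Box$

\section{Proof of Theorem 1}

For $n\ge10$ put
\[
E_n(\al)=\ln D_n(\al)-n^2\ln\cos\frac\al2
+\frac14\ln\left(n\sin\frac\al2\right).
\]
Theorem 2 says that $dE_n=-r\,d\rho/\rho$. We integrate from $\al$ to
$\pi$ and use $\int_\rho^n t^{-3}dt\le1/(2\rho^2)$. This gives
\begin{equation}\label{E}
-\frac1{2\rho^2}\le E_n(\al)-E_n(\pi-0)\le\frac{500}{\rho^2},
\qquad 0<\al<\pi.
\end{equation}

The value at $\pi$ is found as in \cite{Warc,DIKZ}. By (\ref{heine}),
\[
E_n(\pi-0)=2n^2\ln2-n\ln2\pi+\frac14\ln n+\ln H_n(0).
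\]
By Heine's formula on $[0,1]$, $H_n(0)$ is the Hilbert determinant,
whose value is \cite{H}
\[
H_n(0)=\det\left(\frac1{j+k+1}\right)_{j,k=0}^{n-1}
=\frac{G(n+1)^4}{G(2n+1)},\qquad G(n+1)=\prod_{k=0}^{n-1}k!.
\]
Barnes' expansion \cite{B} states that
\[
\ln G(n+1)=\frac{n^2}2\ln n-\frac{3n^2}4+\frac n2\ln2\pi
-\frac1{12}\ln n+\zeta'(-1)+O(n^{-2}).
\]
We apply it at $n$ and at $2n$. All the growing terms cancel, leaving
\begin{equation}\label{const}
E_n(\pi-0)=\frac1{12}\ln2+3\zeta'(-1)+O(n^{-2})=c_0+O(n^{-2}).
\end{equation}

Finally, fix $s>0$ and let $\al=2s/n$ with $n$ large. Write
$\kappa(t)=\sin t/(\pi t)$. The matrix in (\ref{D}) has the entries
$\delta_{jk}-\al\kappa(j\al-k\al)$, and expansion in principal minors
gives
\[
D_n(2s/n)=\sum_{m\ge0}\frac{(-1)^m}{m!}\,\al^m
\sum_{j_1,\dots,j_m=0}^{n-1}
\det\big(\kappa(j_p\al-j_q\al)\big)_{p,q=1}^m.
\]
The $m$th term is a Riemann sum for the $m$th term of Fredholm's series
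\[
\De(s)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{[0,2s]^m}
\det\big(\kappa(t_p-t_q)\big)_{p,q=1}^m\,dt.
\]
By Hadamard's inequality its modulus is at most
$(2s/\pi)^m m^{m/2}/m!$, which is summable and independent of $n$.
Hence $D_n(2s/n)\to\De(s)$ as $n\to\infty$. We also have $\rho\to s$
and $n^2\ln\cos(s/n)\to-s^2/2$. Letting $n\to\infty$ in (\ref{E}) and
using (\ref{const}), we obtain Theorem 1. $\Box$

\medskip\noindent
{\bf Remark.} Formulas (\ref{E}) and (\ref{const}) also prove Widom's
asymptotics for (\ref{D}), in the form
\[
\ln D_n(\al)=n^2\ln\cos\frac\al2-\frac14\ln\left(n\sin\frac\al2\right)
+c_0+O\left(\frac1{n^2\sin^2(\al/2)}\right),
\]
with an absolute implied constant for all $n\ge10$ and $0<\al<\pi$. The
uniform remainder stated in \cite{DIKZ,Xu} is $O(1/(n\sin(\al/2)))$.

\end{document}
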